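\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\thref}[1]{Theorem \ref{#1}}
\newcommand{\leref}[1]{Lemma \ref{#1}}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathfrak{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Closed form heat kernel expansions on the real line}
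\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the operators $\cL=d^2/dx^2+u(x)$, with analytic potential, whose
Hadamard series $\sum H_n(x,y)t^n$ can be summed in closed form. The series is
a Liouvillian function of $t$ exactly when $\cL$ is a Darboux transform of an
operator whose potential is a polynomial of degree at most two. It is
elementary exactly for three explicit families of rational potentials. It is
algebraic only when it terminates, which is the case characterized by Iliev.
Finally, it satisfies a linear differential equation with polynomial
coefficients exactly when $\cL$ satisfies a string equation
$[\cL,\cM]=p(\cL)$.
\end{abstract}

\maketitle

\section{Introduction and description of the main results}

Let $u$ be a complex-valued analytic function on an open interval $I$, and put
\begin{equation}
\cL=\pd^2+u(x),\qquad \pd=\pd/\pd x.
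\end{equation}
For small $t$, the fundamental solution of $f_t=\cL f$ is described by the
series $H=\Gamma F$, where
\begin{equation}
\Gamma=\frac{e^{-\frac{(x-y)^2}{4t}}}{\sqrt{4\pi t}},\qquad
F(x,y,t)=1+\sum_{n=1}^{\infty}H_n(x,y)t^n.
\end{equation}
The Hadamard coefficients $H_n$ are analytic on $I\times I$. We treat $H$ and
$F$ as formal series and never assume that they converge.

Iliev \cite{I1} proved that $H_n$ vanishes identically if and only if
\begin{equation}\label{BC}
\cL^{2n-1}=\cM^2
\end{equation}
for some differential operator $\cM$. In that case $F$ is a polynomial in $t$,
and the expansion becomes an exact formula. The potentials are the rational
solutions of the Korteweg--de Vries hierarchy of \cite{AM}, which also form the
rank one bispectral family of \cite{DG}. For the related results on Huygens'
principle see \cite{LSt,CFV}, and for operators of higher order see \cite{I3}.

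There are exact formulas also when the series does not terminate, the best
known being Mehler's formula for the harmonic oscillator. Darboux
transformations produce further ones \cite{GS,PSG}. In particular,
Pupasov-Maksimov \cite{PM} found that the regular rational extensions of the
oscillator have elementary kernels. Kernels of time-dependent quadratic
Hamiltonians were studied by differential Galois theory in \cite{AS}. These
works start from an operator and arrive at a formula. Here we start from a
formula of unspecified shape and find all the operators.

A series in $\C[[t]]$ is \emph{Liouvillian} if it lies in a differential field
obtained from $\C(t)$ by successively adjoining finitely many algebraic
elements, integrals and exponentials of integrals. It is \emph{elementary} if
algebraic elements, logarithms and exponentials suffice. Our main result is the
following.

\begin{Theorem}\label{th1}
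The conditions below are equivalent.
\begin{itemize}
\item[(i)] $F(x,y,t)$ is a Liouvillian function of $t$ for all $x$ and $y$.
\item[(ii)] There are a polynomial $v$ of degree at most two and a nonzero
differential operator $\cP$ with analytic coefficients such that
\begin{equation}\label{int}
\cL\cP=\cP\cL_0,\qquad \cL_0=\pd^2+v(x).
\end{equation}
\end{itemize}
\end{Theorem}

The implication (ii)$\Rightarrow$(i) is essentially known from the works just
cited. The converse says that their method yields every kernel that can be
found by quadratures. Next we single out the elementary kernels. Let
$h_n(x)=(\pd-x)^ne^{-x^2/2}$ be the Hermite functions.

\begin{Theorem}\label{th2}
$F$ is an elementary function of $t$ for all $x$ and $y$ if and only if one of
the following holds:
\begin{itemize}
\item[(a)] $\cL-c$ satisfies \eqref{BC} for some $c\in\C$ and some $n$;
\item[(b)] $u$ is a polynomial of degree one;
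\item[(c)] $u(x)=a^2\tilde u(ax+b)+c$, where $a,b,c\in\C$, $a\neq0$,
$$\tilde u=-x^2+2\big(\log\Wr(\eta_1,\dots,\eta_m)\big)'',\qquad m\geq0,$$
and the $\eta_j$ are distinct functions of the form $h_n(x)$ or $h_n(ix)$.
\end{itemize}
$F$ is an algebraic function of $t$ for all $x$ and $y$ if and only if it is a
polynomial in $t$, that is, if and only if \eqref{BC} holds for some $n$.
\end{Theorem}

Hermite Wronskians as in (c) appear in Oblomkov's classification of
monodromy-free potentials \cite{Ob}. The last theorem replaces the equation
$H_n=0$ by an arbitrary linear recurrence.

\begin{Theorem}\label{th3}
The conditions below are equivalent.
\begin{itemize}
\item[(i)] For all $x$ and $y$, the sequence $H_n(x,y)$ satisfies a nontrivial
linear recurrence with coefficients polynomial in $n$. In other words, $F$
satisfies a nontrivial linear differential equation over $\C(t)$.
\item[(ii)] There are a differential operator $\cM$ with analytic coefficients
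and a polynomial $p\neq0$ such that
\begin{equation}\label{string}
[\cL,\cM]=p(\cL).
\end{equation}
\end{itemize}
\end{Theorem}

In all three theorems it is enough to impose the condition on $F$ for $(x,y)$
in a set of positive measure. The assumption that $u$ is analytic is automatic
in the setting of \cite{I1}, because $H_n(x,x)=0$ is an ordinary differential
equation for $u$.

The proof of \thref{th1} has two parts. In Section~\ref{se3} we descend along a
tower of fields, in the manner of Liouville (compare \cite{Si}). We find that
$\cL$ satisfies either the string equation \eqref{string}, for which see
\cite{Mo}, or the equation
\begin{equation}\label{ladder}
[\cL,\cM]=\omega\cM,\qquad \cM\neq0,\quad \omega\in\C^*,
\end{equation}
of the dressing chain \cite{VS}. In Section~\ref{se4} we use this equation to
construct a solution of the heat equation that lives on an algebraic curve, and
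we show that it has at most two essential singularities. The local computation
there uses the dressing of the heat kernel from \cite{I2,I3} and the operator
of Orlov and Schulman \cite{OS}. \thref{th2} is proved in Section~\ref{se5}.

\section{Intertwining operators and differential fields}

A subscript $x$ or $y$ on an operator shows the variable in which it acts, and
$*$ denotes the formal adjoint. Let $\cO$ be the ring of analytic functions on
$I$, and $k_0$ the field of meromorphic functions on $I\times I$. The series
$H$ belongs to $k_0((t))\Gamma$ and satisfies $H_t=\cL_xH=\cL_yH$. On this
space $\pd_t$ raises the order of the pole at $t=0$ by two, so every nonzero
polynomial in $\pd_t$ is injective.

We write $H^0$ for the heat kernel of $\cL_0=\pd^2+v$. For $v=2\beta x$ and
$v=-\Omega^2x^2$ it equals, respectively,
\begin{gather}
\Gamma\,e^{\beta t(x+y)+\beta^2t^3/3},\label{lin}\\
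\Big(\frac{\Omega}{2\pi\sinh2\Omega t}\Big)^{1/2}
\exp\Big(-\frac{\Omega}{4}\big[(x-y)^2\coth\Omega t+(x+y)^2\tanh\Omega t\big]\Big).
\label{mehler}
\end{gather}
When \eqref{string} holds we put $\zeta=t$ and $\cS=\cM+tp(\cL)$. When
\eqref{ladder} holds we put $\zeta=e^{\omega t}$ and $\cS=\zeta\cM$.

\begin{Lemma}\label{le2.1}
If $\cL\cP=\cP\cL_0$, with any $v\in\cO$, then $\cP^*_yH=\cP_xH^0$. If
\eqref{string} or \eqref{ladder} holds, then
\begin{equation}\label{rel}
\cM_y^*H=\cS_xH.
\end{equation}
\end{Lemma}

\begin{proof}
Let $g=\Gamma\sum_{j\geq j_0}g_j(x,y)t^j$ solve $g_t=\cL_xg$, with analytic
$g_j$ and $g_{j_0}\neq0$. Then $(x-y)\pd g_{j_0}+j_0g_{j_0}=0$, so $j_0\leq0$
and $g_{j_0}=c(y)(x-y)^{-j_0}$. By induction, $g=\cB_yH$ for a differential
operator $\cB$. Integrating term by term against a test function, we get
$\int g\varphi\,dx=\cB\varphi(y)+O(t)$. Hence $g$ is determined by this initial
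value. In each of the asserted identities, both sides are solutions of this
form with the same initial value.
\end{proof}

Suppose that $\cL\cP=\cP\cL_0$ with $\cP\neq0$. The operator $\cP^*\cP$ is
self-adjoint and commutes with $\cL_0$. It therefore has even order and
constant leading coefficient, and by induction on the order it is a polynomial
$r(\cL_0)$. Then $\cP\cP^*=r(\cL)$. Applying the lemma to
$\cL_0\cP^*=\cP^*\cL$, we obtain
\begin{equation}\label{darb}
\cP_x^*H=\cP_yH^0,\qquad r(\pd_t)H=\cP_x\cP_yH^0.
\end{equation}
For $v$ of degree at most two, $H^0$ is elementary, and the second equation is
solved by quadratures. This proves (ii)$\Rightarrow$(i) in \thref{th1}.

\begin{Lemma}\label{le2.2}
If \eqref{string} or \eqref{ladder} holds, then $H$ satisfies a nontrivial
linear differential equation in $t$ with coefficients in $k_0(\zeta)$.
\end{Lemma}

\begin{proof}
The space $N=k_0[\pd_x,\pd_y]H$ is generated over $k_0[\pd_t]$ by $H$, $H_x$,
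$H_y$, $H_{xy}$. Let $V$ consist of the $g\in k_0((t))\Gamma$ such that
$r(\pd_t)g\in N$ for some nonzero $r\in\C[\lambda]$. It has rank at most four
over $k_0[\pd_t]$. We use the rules
$$r(\pd_t)t=tr(\pd_t)+r'(\pd_t),\qquad
r(\pd_t-\omega)e^{\omega t}=e^{\omega t}r(\pd_t).$$
Under \eqref{string}, equation \eqref{rel} gives $tp(\pd_t)H\in N$. Under
\eqref{ladder} it gives $\zeta\cM_x^*\cM_xH\in N$, where $\cM^*\cM$ is a
polynomial in $\cL$. In both cases $\zeta H\in V$. Hence $\zeta N\subset V$,
and then $\zeta V\subset V$. Thus $H,\zeta H,\dots,\zeta^4H$ are linearly
dependent over $k_0[\pd_t]$.
\end{proof}

Let $\U$ be a differential closure of $k_0((t))(\Gamma)$ with respect to
$\pd_x,\pd_y,\pd_t$. Its field of constants is $\C$, and any finite system of
algebraic differential equations and inequations over $\U$ that is solvable in
an extension is solvable in $\U$ \cite{K}. The latter property persists when
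$\U$ is considered with $\pd_t$ alone \cite{LS}. Put
$$k=\{g\in\U:g_t=0\},\qquad C=\{g\in k:g_x=0\}.$$
Both fields are algebraically closed. An element of $\U$ is called Liouvillian,
or elementary, if it lies in a tower of the corresponding kind over
$(k(t),\pd_t)$ inside $\U$.

For almost every point $(x_0,y_0)$, no nonzero element of the countable ring
$\Q[H_1,H_2,\dots]$ vanishes there. Evaluation at such a point identifies the
$\pd_t$-fields generated over $\Q(t)$ by $F$ and by $F(x_0,y_0,t)$. The
existence of a tower of a given shape containing a given element is a finite
system of differential equations and inequations, if we count the constants
used in the tower among the unknowns. So \emph{if $F(x_0,y_0,t)$ is Liouvillian
or elementary, then so is $H\in\U$.}

Similarly, linear dependence of finitely many series $t^i\pd_t^jF$ is expressed
by the vanishing of minors lying in $\Q[H_1,H_2,\dots]$. Hence condition (i) of
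\thref{th3} holds if and only if $H$ satisfies a nontrivial linear equation in
$t$ over $k_0(t)$. By \leref{le2.2}, this proves (ii)$\Rightarrow$(i) in
\thref{th3}.

Let $\cA=k[\pd]$, and let $\D$ be its skew field of fractions. Recall that an
endomorphism of an $\cA$-module of finite dimension over $k$ has characteristic
polynomial in $C[\lambda]$.

\begin{Lemma}\label{le2.3}
Let $0\neq\cN\in\D$.
\begin{itemize}
\item[(a)] If $\cL\cN=\cN(\pd^2+v)$ with $v\in C[x]$ of degree at most two, then
condition {\rm(ii)} of \thref{th1} holds.
\item[(b)] If $[\cL,\cN]=1$, then an equation \eqref{string} holds.
\item[(c)] If $[\cL,\cN]=\omega\cN$ with $\omega\in C^*$, then an equation
\eqref{ladder} holds, with the same $\omega$ in case $\omega\in\C$.
\end{itemize}
\end{Lemma}

\begin{proof}
The left ideal $J=\{\cB\in\cA:\cB\cN\in\cA\}$ is nonzero, and in each case
$J\cL\subset J$. Right multiplication by $\cL$ is an endomorphism of $\cA/J$.
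Hence $\cM=p(\cL)\cN\in\cA$ for some nonzero $p\in C[\lambda]$. This operator
satisfies the required equation, with constants in $C$.

Comparing coefficients from the top down, we find each coefficient of $\cM$
from the preceding ones by an integration. So they all lie in $\cO\otimes_\C C$.
It remains to apply a $\C$-valued homomorphism of the finitely generated
subalgebra of $C$ involved, chosen so that $\cM$, $p$ and $\omega$ stay
nonzero.
\end{proof}

\section{From quadratures to operator equations}\label{se3}

We call a solution $f\in\U$ of $f_t=\cL_xf$ \emph{trivial} if $r(\pd_t)f=0$ for
some nonzero $r\in C[\lambda]$. This is the case whenever $f$ is killed by a
nonzero element of $\cA$. The trivial solutions form a vector space over $C$,
and $H$ is not trivial. For a nonzero solution, $\phi=f_x/f$ satisfies
\begin{equation}\label{burg}
f_t/f=\phi_x+\phi^2+u,\qquad \phi_t=\phi_{xx}+2\phi\phi_x+u'.
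\end{equation}

\begin{Lemma}\label{le3.1}
Let $E\ni u$ be a differential field, and extend the derivations to Puiseux
series in $\xi$ over $E$ so that they preserve $E[[\xi]]$. Assume that $\xi_x$
has nonzero constant term. If the logarithmic derivatives of a solution $f$ are
Puiseux series, then those of either $f$ or $f/\xi$ all belong to $E[[\xi]]$.
\end{Lemma}

\begin{proof}
Let $\epsilon$ be the constant term of $\xi_x$. If $\phi$ begins with $c\xi^j$,
where $j<0$, then the terms $\phi_{xx}$ and $2\phi\phi_x$ in \eqref{burg} must
cancel to leading order. This gives $j=-1$ and $c=\epsilon$. Next suppose that
$c\xi^j$ is the first term of $\phi$ with a fractional exponent, so that
$j>-1$. The coefficient of $\xi^{j-2}$ in \eqref{burg} is
$c\epsilon^2(j-1)(j+2)$ if $\phi$ has a pole, and $c\epsilon^2(j-1)j$
otherwise. Neither vanishes. Hence $\phi$ or $\phi-\xi_x/\xi$ lies in
$E[[\xi]]$.

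Finally, a Puiseux series whose $x$-derivative lies in $E[[\xi]]$ lies in
$E[[\xi]]$ itself. This takes care of the other logarithmic derivatives.
\end{proof}

Let $T$ be the field of Liouvillian elements of $\U$ killed by $\pd_x$.

\begin{Lemma}\label{le3.2}
If $H$ is Liouvillian, then there is a nontrivial solution $f$ such that
$f_x/f$ is algebraic over the compositum $kT$.
\end{Lemma}

\begin{proof}
We first construct a finite chain of algebraically closed subfields of $\U$,
stable under $\pd_x$ and $\pd_t$. It starts with $\overline{kT}$ and ends with a
field containing $H$. Each field $E$ in it is followed by the algebraic closure
$E'$ of a field of one of the following types:
\begin{itemize}
\item[($\alpha$)] $E(\theta)$, with $\theta\notin E$ and
$\theta_x,\theta_t\in E$;
\item[($\beta$)] $E(\theta)$, with $\theta\notin E$ and
$\theta_x/\theta,\,\theta_t/\theta\in E$;
\item[($\gamma$)] $E(\theta,\pd\theta,\pd^2\theta,\dots)$, with $\theta_t\in E$
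and the $\pd^j\theta$ algebraically independent over $E$.
\end{itemize}
Suppose that we have to adjoin $\theta$ with $\theta_t\in E$, and that we are
not in case ($\gamma$). By Ostrowski's theorem, algebraically dependent
integrals are linearly dependent over $k$ modulo $E$. So $(\cA\theta+E)/E$ has
finite dimension over $k$. It has a basis killed by $\pd$, because linear
equations over $k$ have fundamental systems in $k$. We adjoin representatives
of this basis by steps of type ($\alpha$). If instead $\theta_t/\theta\in E$, we
first adjoin $\theta_x/\theta$, whose $t$-derivative lies in $E$, and then make
a step of type ($\beta$) if necessary.

All elements of these fields are Liouvillian. Consequently,
\begin{equation}\label{key}
g\in E'\ \text{ and }\ g_x=0\quad\text{imply}\quad g\in T\subset E.
\end{equation}
It suffices to show that if a nontrivial solution has $\phi=f_x/f\in E'$, then
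some nontrivial solution has $\phi\in E$.

In case ($\gamma$), suppose that $\pd^j\theta$ is the highest derivative on
which $\phi$ depends. Then $\phi_{xx}$ depends on $\pd^{j+2}\theta$, while the
other terms of \eqref{burg} do not. Hence $\phi\in E$.

In cases ($\alpha$) and ($\beta$), $\phi$ is an algebraic function of $\theta$
over $E$. Let $a\in E$, with $a\neq0$ in case ($\beta$). By \eqref{key},
$\theta-a$, respectively $\theta/a$, has nonzero $x$-derivative. Therefore
\leref{le3.1} applies to $\xi=\theta-a$, and $\phi$ is unramified over $a$. It
follows that $\phi\in E(\theta)$, after replacing $\theta$ by one of its roots
in case ($\beta$).

We claim that $\phi$ has no pole at $\theta=\infty$, nor at $\theta=0$ in case
($\beta$). In case ($\beta$), a leading polar term $c\theta^d$ contributes
$(c^2\theta^{2d})_x$ to \eqref{burg}. This is nonzero by \eqref{key}, and
nothing can cancel it. In case ($\alpha$), let
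$\phi=c\theta^d+c_1\theta^{d-1}+\cdots$ with $d\geq1$. By \eqref{burg},
$\phi_x$ has degree at most zero, so $c\in T$. Moreover $(dc\theta+c_1)_x$
equals $0$ if $d>1$, and $c_t/(2c)$ if $d=1$. In either case \eqref{key} gives
$dc\theta+c_1\in T+xT$, which contradicts $\theta\notin E$.

Let $A$ be the product of the factors $\theta-a$ over the poles $a$ of $\phi$,
and put $g=f/A$. By \leref{le3.1} and \eqref{burg}, the functions $g_x/g$ and
$g_t/g$ of $\theta$ have no poles. So they lie in $E$, and $f\in E[\theta]g$.

In case ($\beta$), the operator $\pd_t-\cL$ preserves each space $E\theta^jg$.
Thus every term of $f$ is a solution, and one of them is nontrivial. In case
($\alpha$), take a nontrivial solution $(c\theta^d+\cdots)g$ with $d$ minimal.
Then $cg$ is a solution. If it were killed by $r(\pd_t)$, applying $r(\pd_t)$
would lower $d$. Hence $cg$ is nontrivial, and its logarithmic derivative lies
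in $E$.
\end{proof}

The solution in \leref{le3.2} is killed by a nonzero element of $kT[\pd]$, so
the next lemma applies to it.

\begin{Lemma}\label{le3.3}
If a nontrivial solution is killed by a nonzero element of $kT[\pd]$, then
$\cL$ satisfies an equation \eqref{string} or \eqref{ladder}. If the element
belongs to $k(t)[\pd]$, then $\cL$ satisfies an equation \eqref{string}.
\end{Lemma}

\begin{proof}
For a finitely generated $\pd_t$-field $R$ with constants $C$, put
$\Lambda(R)=\D\otimes_CR$. This is a Noetherian domain, since it embeds in the
skew field of differential operators over the fraction field of $k\otimes_CR$.
It carries the derivation $\delta=\pd_t-\ad\,\cL$. Call a left ideal
\emph{special} if it is nonzero, proper and stable under $\delta$.

The fields $k$ and $T$ are linearly disjoint over $C$. So the given solution
has a nonzero annihilator in $\cA\otimes_CR$, for a suitable $R\subset T$. This
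annihilator is stable under $\delta$ and meets $\cA$ only in zero. It therefore
generates a special ideal of $\Lambda(R)$, and special ideals remain special
when $R$ is enlarged. The differential closure of $R$ has constants $C$, and it
contains a Liouvillian tower over $C$ containing $R$, by the argument of
Section~2.

The ring $\Lambda(C)=\D$ has no special ideal. Hence there is a step
$R\subset R(\theta)$ of the tower such that $\Lambda(R(\theta))$ has a special
ideal $J$ but $\Lambda(R)$ has none. In particular $J\cap\Lambda(R)=0$.

The element $\theta$ is transcendental over $R$. Otherwise the powers of a
nonzero element of $J$ would be linearly dependent over $\Lambda(R)$, giving a
nonzero element of $J\cap\Lambda(R)$. So $\theta_t\in R$ or
$\theta_t/\theta\in R$. Consider the polynomials in $\theta$ of least degree $m$
that belong to $J\cap\Lambda(R)[\theta]$. Their leading coefficients, together
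with zero, form a nonzero $\delta$-stable left ideal of $\Lambda(R)$. Hence one
of these polynomials, say $\cQ$, is monic. By the minimality of $m$ we have
$\delta\cQ=0$ if $\theta_t\in R$, and $\delta(\theta^{-m}\cQ)=0$ if
$\theta_t/\theta\in R$.

Thus $J$ contains a nonzero $\cB$ with $[\cL,\cB]=\pd_t\cB$. Let $W$ be the
smallest $C$-subspace of $\D$ such that $\cB\in W\otimes_CR(\theta)$. It is
finite-dimensional and stable under $\ad\,\cL$. Moreover $\ad\,\cL$ is nonzero
on $W$, since otherwise $\cB\in\D$ and $J$ would not be proper. If $\ad\,\cL$
has a nonzero eigenvalue on $W$, we apply \leref{le2.3}(c). If not, there are
$\cN_0,\cN_1\in W$ with $[\cL,\cN_1]=\cN_0\neq0$ and $[\cL,\cN_0]=0$, and we
apply \leref{le2.3}(b) to $\cN_0^{-1}\cN_1$. For the tower $C\subset C(t)$, the
element $\cB$ is a polynomial in $t$, so only the second alternative occurs.
\end{proof}

If $H$ satisfies a linear equation in $t$ over $k_0(t)$, then so does $H_x$.
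Then $k(t)[\pd]H$ has finite dimension over $k(t)$, and \leref{le3.3} gives
\eqref{string}. This completes the proof of \thref{th3}.

\section{Proof of \thref{th1}}\label{se4}

Assume that $H$ is Liouvillian. By Section~\ref{se3}, one of the equations
\eqref{string} and \eqref{ladder} holds. We fix it, together with the
corresponding $\zeta$ and $\cS$. From now on both variables $x$ and $y$ are
used.

\begin{Lemma}\label{le4.1}
There are a nontrivial solution $f$ and a nonzero $r\in\C[\lambda]$ such that
\begin{equation}\label{frel}
f_t=\cL_xf=\cL_yf,\qquad r(\cL_y)\cM_y^*f=r(\cL_x)\cS_xf,
\end{equation}
and the three logarithmic derivatives of $f$ are algebraic over $k(\zeta)$.
\end{Lemma}

\begin{proof}
By \leref{le2.2}, the derivatives of $H$ span a finite-dimensional space over
$k(\zeta)$. Let $\Sigma\subset\U$ be the common solution space of all linear
partial differential equations over $k(\zeta)$ satisfied by $H$. It has finite
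dimension over $\C$ and generates a Picard--Vessiot extension, with Galois
group $\mathcal G$ \cite[Appendix D]{PS}.

Over $k$, the space $\Sigma$ spans the solutions of the minimal equation in $t$
for $H$. The conjugates of $H$ also span these solutions, which are therefore
all Liouvillian. So the Galois group of this ordinary equation has solvable
identity component \cite[Theorem 1.43]{PS}. Since $\mathcal G$ acts on $\Sigma$
through that group, the identity component $\mathcal G^0$ is solvable.

The derivatives of a trivial element of $\Sigma$ span a finite-dimensional
space over $k$. The characteristic polynomial of $\pd_t$ on that space is killed
by both $\pd_x$ and $\pd_y$. Hence a single nonzero $r\in\C[\lambda]$ kills all
trivial elements of $\Sigma$. Then $r(\pd_t)\Sigma$ is a nonzero
$\mathcal G$-module with no nonzero trivial element. By the Lie--Kolchin
theorem it contains an eigenvector $f=r(\pd_t)h$ of $\mathcal G^0$, where
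$h\in\Sigma$. The logarithmic derivatives of $f$ are fixed by $\mathcal G^0$, so
they are algebraic. Finally $h$ satisfies \eqref{rel}, and applying
$r(\cL_x)r(\cL_y)$ to that equation gives \eqref{frel}.
\end{proof}

Let $E$ be the field generated over $k(\zeta)$ by the logarithmic derivatives of
$f$. It is the function field of a curve over $k$. A place of $E$ is
\emph{fixed} if $\zeta$ takes a value in $\C\cup\{\infty\}$ there, and
\emph{movable} otherwise. It lies at \emph{finite time} if $\zeta\neq\infty$ in
case \eqref{string}, or $\zeta\neq0,\infty$ in case \eqref{ladder}. A fixed
place at which $f_x/f$ is unbounded will be called \emph{singular}.

At a movable place $\zeta=a$ we have $a_x\neq0$ or $a_y\neq0$. By \leref{le3.1},
applied in the appropriate variable, the place is unramified over $k(\zeta)$,
and the logarithmic derivatives of $f$ or of $f/(\zeta-a)$ are regular there.

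At a fixed place, $\pd_x$ and $\pd_y$ act on Puiseux series coefficientwise. By
\eqref{burg} and its analogue in $y$, the three logarithmic derivatives are
either all bounded or all unbounded. If they are bounded, then so are all their
$t$-derivatives. At finite time this excludes fractional exponents, so the place
is unramified. It remains to study the singular places.

\begin{Lemma}\label{le4.2}
At a singular place $f_y/f_x$ takes the value $\pm1$, which we call its sign.
Put $X=x\pm y$. One of the following holds.
\begin{itemize}
\item[(1)] The place lies at finite time, is unramified, and is the only
singular place of its sign. There $f$ has the same logarithmic derivatives as
$$A\,\tau^{-1/2}e^{-(X+e_0)^2/4\tau},\qquad A\in k((\tau)),\quad e_0\in\C.$$
Here $\tau=t$ in case \eqref{string}, and $\zeta=\varepsilon e^{\omega\tau}$
with $\varepsilon^2=1$ in case \eqref{ladder}. For the sign $-$ we have $e_0=0$
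and $\varepsilon=1$, and the logarithmic derivatives are those of $r(\pd_t)H$.
\item[(2)] We are in case \eqref{string}, the sign is $+$, and all singular
places of this sign lie over $t=\infty$. If the place is unramified, then for
some $\beta\in\C^*$
$$f_x/f=\beta t+O(1),\qquad f_y/f=\beta t+O(1),\qquad
f_t/f=\beta^2t^2+O(1).$$
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\hat E$ be the completion of $E$ at the place. On the module $\hat Ef$,
both $\pd_x$ and $\pd_y$ raise the order of the pole by a fixed positive amount.
They are therefore invertible, and formal pseudo-differential operators in $x$
and in $y$ act on $\hat Ef$. By \eqref{frel}, the element
$\tilde f=r(\cL_x)^{-1}f=r(\cL_y)^{-1}f$ satisfies both heat equations and
\eqref{rel}.

Write $\cL=\cW\pd^2\cW^{-1}$, where $\cW\in1+\cO[[\pd^{-1}]]\pd^{-1}$. The
product $\cW^*\cW$ is an even series with constant coefficients, so we can
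normalize $\cW^*=\cW^{-1}$. The element $g=\cW_x^{-1}\cW_y^{-1}\tilde f$
satisfies $g_t=g_{xx}=g_{yy}$. One of the operators $\pd_y\pm\pd_x$ raises the
order of the pole and is injective. Hence $g_y=\pm g_x$, and this defines the
sign.

The operator $\cT=\frac14(x\pd^{-1}+\pd^{-1}x)$ satisfies $[\pd^2,\cT]=1$ and
$\cT^*=-\cT$. On the kernel of $\pd_y\mp\pd_x$, the sum $\cT_x+\cT_y$ acts as
$\frac12\pd^{-1}X$, and it preserves this kernel. We claim that
\begin{equation}\label{loc}
\big(2\tau\pd+X+e(\pd)\big)g=0.
\end{equation}
Here $e\in\C((z^{-1}))$ is an even series that depends only on the sign. It is
zero for the sign $-$, and has degree at most zero in case \eqref{ladder}.

In case \eqref{string} we have $\cW^{-1}p(\cL)^{-1}\cM\cW=\cT+m(\pd)$ for some
$m\in\C((z^{-1}))$. After cancelling $p(\cL_x)$, equation \eqref{rel} becomes
$$\big(t+\cT_x+\cT_y+m(\pd_x)-m(-\pd_y)\big)g=0.$$
This is \eqref{loc} with $\tau=t$ and $e(z)=2z\big(m(z)-m(\mp z)\big)$.

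In case \eqref{ladder} we have $\cW^{-1}\cM\cW=e^{\omega\cT}m(\pd)$, and
\eqref{rel} becomes
$$g=\zeta\exp\Big(\frac\omega2\pd^{-1}X\Big)\frac{m(\pd)}{m(\mp\pd)}\,g.$$
The quotient $m(z)/m(\mp z)$ equals $\varepsilon e^{\rho(z)}$, where
$\varepsilon^2=1$ and $\rho$ is an odd series of negative degree. For the sign
$-$ it equals $1$. The commutator $[\pd^{-1}X,\rho(\pd)]=-\pd^{-1}\rho'(\pd)$
is again such an odd series. So the Campbell--Hausdorff formula gives
$$g=\varepsilon\zeta\exp\Big(\frac\omega2\pd^{-1}\big(X+e(\pd)\big)\Big)g$$
with $e$ as claimed. The operator in the exponent lowers the order of the pole.
Hence $\varepsilon\zeta=1$ at the place. Writing
$\zeta=\varepsilon e^{\omega\tau}$ and taking the logarithm, we get
\eqref{loc}.

Since $e$ is even, its part of negative degree is the derivative of a series
$\eta$ of negative degree. After replacing $g$ by $e^{-\eta(\pd)}g$, we may
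assume that $e$ is a polynomial.

If $e=e_0$ is constant, then $g_x/g=-(X+e_0)/2\tau$. So $\tau$ vanishes at the
place, and $g$ has the logarithmic derivatives of
$\tau^{-1/2}e^{-(X+e_0)^2/4\tau}$. Going back to $f$, we see that the generators
of $E$ expand in integer powers of $\tau$, and that these expansions depend only
on the sign. Hence the place is unramified and unique. The same computation
applies to $H$ in place of $\tilde f$, with the sign $-$. This proves (1).

If $e$ has degree $j\geq2$ and leading coefficient $e_j$, put $\sigma=g_x/g$.
The terms $2t\sigma$ and $e_j\sigma^j$ in \eqref{loc} must cancel to leading
order. So $t=\infty$ at the place, and $\sigma^{j-1}\sim-2t/e_j$. If the place
is unramified, then $j=2$ and
$$2t\sigma+X+e_0+e_2(\sigma^2+\sigma_x)=0.$$
This gives $\sigma=\beta t+O(1/t)$ with $\beta=-2/e_2$. Hence
$g_t/g=\sigma^2+\sigma_x=\beta^2t^2+O(1)$, and (2) follows.
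\end{proof}

We have shown that $E$ is unramified over $k(\zeta)$ at all finite times.
Therefore $E=k(w)$, where $w=t$ in case \eqref{string}, and $w^N=\zeta$ for some
$N\geq1$ in case \eqref{ladder}. By \leref{le4.2} there are $d\leq2$ singular
places, all of them simple poles of $f_x/f$. If $d=2$, their signs are opposite.

Let $A_0$ be the product of the factors $w-a$ over the movable poles $a$ of the
logarithmic derivatives of $f$. Consider the space
$$V=\big(k\otimes_\C\C(w)\big)\,f/A_0,$$
which is stable under all derivations. On it, $\pd$ raises the order of the pole
by one at each singular place, and does not raise it elsewhere. If $d=0$, then
$\cA f$ has finite dimension over $k$ and $f$ is trivial. So $d=1$ or $d=2$, and
$V$ is a torsion-free $\cA$-module.

The derivatives $\pd^jh$, $j\leq J$, of finitely many elements $h\in V$ lie in a
space of dimension $dJ+O(1)$ over $k$. Hence $V$ has rank at most $d$. If $d=2$
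and $h\neq0$, then $h$ and $h_y$ are independent over $\cA$. Indeed, $h_y/h_x$
takes opposite values at the two singular places, so the leading terms of
$\cB_1h+\cB_2h_y$ cannot cancel at both. Thus for every nonzero $h\in V$,
\begin{equation}\label{basis}
\D\otimes_{\cA}V\ \text{ has the basis }\ \{h\}\ \text{ if }d=1,\quad
\{h,h_y\}\ \text{ if }d=2.
\end{equation}

Suppose that $d=2$ in case \eqref{ladder}, and normalize $w=1$ at the place of
sign $-$. We claim that the other singular place is $w=-1$. By \eqref{basis},
$wf=\cB_1f+\cB_2f_y$ with $\cB_i\in\D$. Applying $\pd_t-\cL_x$ gives
$[\cL,\cB_i]=-(\omega/N)\cB_i$. We apply \leref{le2.3}(c) to the inverse of a
nonzero $\cB_i$, and obtain an equation \eqref{ladder} with $\omega/N$ in place
of $\omega$. At $w=1$, the function $f$ has the logarithmic derivatives of
$r(\pd_t)H$. So $f$ satisfies \eqref{frel} for this new equation as well. Now
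\leref{le4.2}, with $w$ in place of $\zeta$, proves the claim.

In every case we can now choose a solution $G$ of $G_t=(\pd^2+v)G$, with
$v\in C[x]$ of degree at most two, whose logarithmic derivatives lie in $k(w)$.
We choose it with the same singular places as $f$ and with the behaviour
described in \leref{le4.2}, as follows.
\begin{itemize}
\item Case \eqref{string}, only $t=0$ singular:
$G=t^{-1/2}e^{-(X+e_0)^2/4t}$.
\item Case \eqref{string}, only $t=\infty$ singular:
$G=e^{\beta t(x+y)+\beta^2t^3/3}$.
\item Case \eqref{string}, $d=2$: $G$ is the kernel \eqref{lin}.
\item Case \eqref{ladder}, $d=1$: $G$ is the kernel \eqref{mehler} evaluated at
$(X+e_0,0,\tau)$, with $4\Omega=\omega/N$.
\item Case \eqref{ladder}, $d=2$: $G$ is the kernel \eqref{mehler} evaluated at
$(x+e_0/2,y+e_0/2,t)$, with $2\Omega=\omega/N$.
\end{itemize}
For a suitable integer power $A_1$ of a local parameter at each singular place
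of finite time, and with $A$ the product of $A_0$ and these powers, the
logarithmic derivatives of $f/(AG)$ have no poles on the $w$-line, including
$w=\infty$. Here the local parameters are taken in the form $w-w_0$. So these
derivatives lie in $k$. If $\kappa$ denotes the one with respect to $t$, then
$\kappa_x=\kappa_y=0$, so $\kappa\in\C$. Hence $h=e^{\kappa t}G$ belongs to $V$.

The function $h$ solves the heat equation for $\cL_0=\pd^2+v+\kappa$. When
$d=2$, the potential $v$ does not depend on $y$, so $h_y$ solves it too. By
\eqref{basis}, $f=\cN_1h+\cN_2h_y$ with $\cN_i\in\D$, where $\cN_2=0$ if $d=1$.
The equation $f_t=\cL_xf$ now gives $\cL\cN_i=\cN_i\cL_0$. One of the $\cN_i$ is
nonzero, and \leref{le2.3}(a) completes the proof of \thref{th1}.

\section{Proof of \thref{th2}}\label{se5}

By \thref{th1} we may assume \eqref{int}. After an affine change of $x$, the
corresponding scaling of $t$, and the addition of a constant to $u$ and $v$, we
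have $v=0$, $v=2\beta x$ with $\beta\neq0$, or $v=-x^2$. In this section
$\zeta=t$ in the first two cases, and $\zeta=e^{-2t}$ in the third. The space
$N=k_0(\zeta)H^0$ is stable under all derivations.

\begin{Lemma}\label{le5.1}
$F$ is elementary for all $x$ and $y$ if and only if $H\in N$.
\end{Lemma}

\begin{proof}
If $H\in N$, then $H/H^0$ is a power series in $t$ with analytic coefficients
that is rational in $\zeta$. Rationality of bounded degree is a closed
condition, so it holds at every point $(x,y)$.

Conversely, let $H\in\U$ be elementary. By \eqref{darb} we have
$r(\pd_t)H\in N$. It is therefore enough to show that an elementary
$g\in k_0((t))\Gamma$ with $(\pd_t-\lambda)g=AH^0\in N$ belongs to $N$.

The element $\theta=e^{-\lambda t}H^0$ is transcendental over $k(\zeta)$, its
logarithmic derivative lies in $k(\zeta)$, and $A\theta$ has an elementary
integral. By Liouville's theorem \cite{R}, $A\theta$ is the sum of a derivative
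and a $k$-linear combination of logarithmic derivatives of elements of
$k(\zeta,\theta)$. Expanding at $\theta=0$ and taking the coefficient of
$\theta$, we find $A\theta=(B\theta)_t$ with $B\in k(\zeta)$. This linear
equation has a unique solution, so $B\in k_0(\zeta)$. Since $\pd_t-\lambda$ is
injective on $k_0((t))\Gamma$, we get $g=BH^0$.
\end{proof}

We first show that the conditions of the theorem are sufficient. For (a) this
follows from \cite{I1}, and for (b) from \eqref{lin}. In case (c), let
$\cL_0\eta_j=\lambda_j\eta_j$, and let $\cP$ be the monic operator whose kernel
is spanned by the $\eta_j$. Then \eqref{int} holds. The $\lambda_j$ are
distinct, and $r=\pm\prod(\lambda-\lambda_j)$ in \eqref{darb}. So it suffices to
prove that
\begin{equation}\label{div}
\cP_x\cP_yH^0\in(\pd_t-\lambda_j)N\quad\text{for each }j.
\end{equation}

Put $\cM=(\pd+x)^{n+1}$ if $\eta_j=h_n(x)$, and $\cM=(\pd-x)^{n+1}$ if
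$\eta_j=h_n(ix)$. Then $[\cL_0,\cM]=\omega\cM$ with $\omega=\pm(2n+2)$, and
$\cM^*\cM=r_1(\cL_0)$ with $r_1(\lambda_j)=0$. By \eqref{rel},
$$\cM_x\cM_yH^0=r_1(\pd_t)\big(e^{-\omega t}H^0\big)\in(\pd_t-\lambda_j)N.$$
The kernel of $\cM$ meets that of $\cL_0-\lambda_j$ exactly in $\C\eta_j$.
Hence, modulo left multiples of $\cL_0-\lambda_j$, the operator $\cM$ is a
nonzero meromorphic function times $\pd-\eta_j'/\eta_j$. The latter is a right
factor of $\cP$, and \eqref{div} follows. For regular potentials, formulas for
these kernels are given in \cite{PM}.

For the necessity, let $H=BH^0$ with $B\in k_0(\zeta)$. The heat equation shows
that $B$ has no poles except possibly at $\zeta=0,\infty$ and, when $v=-x^2$, at
$\zeta=\pm1$. Indeed, at any other pole the most singular term would come from
$\pd_x^2$ alone if the pole depends on $x$, and from $\pd_t$ alone if it does
not. If $v=0$, then $B=F$ is regular at $t=0$. So it is a polynomial, and (a)
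holds by \cite{I1}.

In the other two cases, choose $\cP$ monic of minimal order and write
$\cP=\sum_j\big(a_j(x)+b_j(x)\pd\big)\cL_0^j$. Fix a generic $y$, and put
$a(\lambda)=\sum a_j(y)\lambda^j$ and $b(\lambda)=\sum b_j(y)\lambda^j$. Then
$$\cP_yH^0=a(\cL_{0,x})H^0+b(\cL_{0,x})H^0_y.$$
Let $N'$ be the space of products $AH^0$, where $A$ is rational in $\zeta$ with
coefficients meromorphic in $x$, and has poles only at the two poles of
$H^0_x/H^0$. These are $t=0,\infty$ for $v=2\beta x$, and $\zeta=\pm1$ for
$v=-x^2$. Counting orders of poles as in \eqref{basis}, we see that every
element of $N'$ is uniquely of the form $\cB_1H^0+\cB_2H^0_y$, with differential
operators $\cB_i$ in $x$. Let $\pi$ send this element to $(\cB_1^*1,\cB_2^*1)$.
The map $\pi$ vanishes on $\pd N'$.

Let $\eta\in\ker\cP$. By \eqref{darb} and Lagrange's identity,
\begin{equation}\label{lag}
\eta\,\cP_yH^0=\eta\,\cP_x^*H=\pd(B_1H^0),\qquad
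\pi(\eta\,\cP_yH^0)=\big(a(\cL_0)\eta,\,b(\cL_0)\eta\big),
\end{equation}
where $B_1$ is rational in $\zeta$, with poles only at the points listed above
for $B$. For $v=2\beta x$ we have $B_1H^0\in N'$. So $a(\cL_0)\eta$ and
$b(\cL_0)\eta$ lie in the space $\mathcal E=0$.

For $v=-x^2$ we claim that they lie in
$$\mathcal E=\C[x]e^{x^2/2}\oplus\C[x]e^{-x^2/2}.$$
Let $S$ be the exponent in \eqref{mehler}. At $\zeta=0$, the Taylor coefficients
of $e^{-S}$ belong to $\C[x]e^{x^2/2}$. By \eqref{lag}, $\pd(B_1e^S)$ is regular
there, so the polar part of $B_1e^S$ does not depend on $x$. Hence the polar
part of $B_1$ has coefficients in $\mathcal E$. The same holds at
$\zeta=\infty$. Let $B_2$ be the sum of these two polar parts. Then
$(B_1-B_2)H^0\in N'$, so we may compute $\pi$ on $\pd(B_2H^0)$. This element of
$N'$ has at most simple poles, and so
$$\pd(B_2H^0)=c_0H^0+c_1H^0_x+c_2H^0_y.$$
Comparing residues at $\zeta=\pm1$ gives $c_1\mp c_2=B_2(\pm1)\in\mathcal E$.
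Then $c_0\in\mathcal E$ too, and the value of $\pi$ is $(c_0-c_1',c_2)$. This
proves the claim.

As $y$ varies, the polynomials $a$ and $b$ have no common root $\lambda_0$.
Otherwise $\cP$ would have the right factor $\cL_0-\lambda_0$, contrary to its
minimality. So these polynomials generate the unit ideal, and
$\ker\cP\subset\mathcal E$. For $v=2\beta x$ this gives $\cP=1$, which is (b).
For $v=-x^2$, the operator $\cL_0$ is diagonalizable on $\mathcal E$, with
simple spectrum and eigenfunctions $h_n(x)$ and $h_n(ix)$. The invariant
subspace $\ker\cP$ is spanned by some of them, say $\eta_1,\dots,\eta_m$.
Comparing the coefficients of $\pd^m$ in \eqref{int} gives (c).

Finally, suppose that $F$ is algebraic in $t$. It is then elementary, and with
the additive constant $c$ restored we have $F=e^{ct}BH^0/\Gamma$. At a generic
point $(x,y)$ this function has an essential singularity at $\zeta=-1$ if
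$v=-x^2$. It has one at $t=\infty$ if $v=2\beta x$, or if $v=0$ and $c\neq0$.
Hence $v=c=0$, and $F=B$ is a polynomial. This completes the proof of
\thref{th2}.

\begin{Remark}
Under \eqref{int} we have $u=v+2(\log\tau)''$, where $\tau$ is the Wronskian of
a basis of $\ker\cP$. Since $\ker\cP\subset\ker r(\cL_0)$, the function $\tau$
is entire of order at most two. So a potential with a Liouvillian heat kernel is
meromorphic on $\C$. If it is entire, it is a polynomial of degree at most two.
For example, the kernels for $u=x^4$ and $u=\cos x$ cannot be found by
quadratures. The kernel for $u=2/\cosh^2x$ is Liouvillian but not elementary.
\end{Remark}

\begin{Remark}
One Liouvillian solution of the heat equation does not suffice in \thref{th1}.
For every $\gamma$, the function $x^\gamma t^{-\gamma-1/2}e^{-x^2/4t}$ solves
the equation with $u=-\gamma(\gamma-1)/x^2$. By the previous remark, the heat
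kernel of this operator is Liouvillian only for integer $\gamma$. Our results do
not classify the kernels that satisfy nonlinear algebraic differential equations
in $t$.
\end{Remark}

\end{document}
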